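\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\result}[2]{\begin{quote}{\bf (#1)} {\it #2}\end{quote}}

\title{Phantom divide crossing and the coincidence problem for general potentials in interacting dark energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A phantom field coupled to dark matter by
$Q=\lambda_mH\rho_m+\lambda_dH\rho_d$, with $\lambda_d>0$ and
$0\le\lambda_m<3$, is studied globally in time. For a field climbing a
potential of bounded logarithmic slope, we prove that a universe which is
initially matter dominated crosses $\omega=-1$ only inside an optimal window
of the density ratio $r=\rho_m/\rho_d$, and that $r$ stays between explicit
bounds ever after. Necessary and sufficient conditions on a nondecreasing
potential are found for the crossing to be inevitable, for $r$ to stay away
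from zero, and for $r$ to have a positive limit. For the quadratic and
exponential potentials the crossing happens exactly once, a bounded number of
e-folds after any earlier epoch of given $r$.
\end{abstract}

\section{Introduction}

The expansion of the universe accelerates \cite{acc}, and the dark energy held
responsible has today a density comparable with that of dark matter. Since the
two normally dilute at different rates, this is called the coincidence
problem. An exchange of energy between them can keep their ratio $r$ of order
one \cite{inter}. If dark energy is a phantom field \cite{caldwell}, the
universe may also cross the line $\omega=-1$, and one may ask why this should
happen near the same epoch. This is the second coincidence problem
\cite{second}.

In \cite{SA}, Sadjadi and Alimohammadi connected the two questions for the
coupling $Q=\lambda_mH\rho_m+\lambda_dH\rho_d$. They expanded the solution
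around an assumed crossing time and showed, for the quadratic and exponential
potentials, that the parameters can be chosen so that $r=O(1)$ at that time. A
related study of quintessence is \cite{S10}. A local expansion does not decide
whether a given universe reaches the crossing, how often it crosses, or what
becomes of $r$ afterwards.

For a fluid with constant equation of state, this coupling has been solved and
its asymptotics are known \cite{fluid}. For a phantom field, the work we know
of rests on critical points, their local stability and numerical phase
portraits. Stable scaling solutions for phenomenological couplings were found
in \cite{guo}. In \cite{CGS}, four couplings were examined with an exponential
potential, and a scaling attractor appeared only for $Q\propto H\rho_m$, in a
narrow region with $\lambda_m>3$. In \cite{PHL}, points at infinity were
included and the singularity of such equations at $\dot\phi=0$ was stressed.
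In \cite{HPSS}, scaling attractors were obtained for the coupling
$Q\propto\dot\phi^2$ and potentials with invertible logarithmic slope, but
without a long preceding matter era. Asymptotic results for general potentials
in uncoupled models are given in \cite{general}.

In this paper we take the model of \cite{SA} with
\begin{equation}\label{coup}
\lambda_d>0,\qquad 0\le\lambda_m<3,
\end{equation}
and prove global statements, labelled (A)--(F) below. Result (A) gives optimal
bounds on the matter fraction at the crossing and at all later times. For a
nondecreasing potential $V$, results (B), (E) and (F) are the equivalences
\begin{center}
\begin{tabular}{lcl}
every solution ends with $\omega<-1$ & $\iff$ & $\int^\infty e^{\mu\phi}\,dV=\infty$,\\
$r$ stays away from zero & $\iff$ & $V(\phi+1)/V(\phi)$ is bounded,\\
$r$ has a positive limit & $\iff$ & $V(\phi+h)/V(\phi)$ converges for all $h>0$,
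\end{tabular}
\end{center}
where $\mu$ is an explicit function of the couplings. Result (C) shows that
the crossing is unique when $\sqrt V$ is convex, and (D) bounds the time at
which it occurs. The existence of scaling solutions is not new. To our
knowledge the global bounds and the three equivalences are.

The method is to regard $V$ as a source in a linear system for the densities.
Treating the kinetic and potential energies as separate fluids is a known
device \cite{NMC}. We combine it with comparison arguments for cooperative
systems \cite{smith}, the fluctuation lemma \cite{HHG} and ideas from
Karamata's theory of regular variation \cite{BGT}.

A phantom field has an unstable quantum vacuum and can only be an effective
description \cite{ghost}. All our statements concern the classical homogeneous
model, without baryons or radiation. As in \cite{SA}, $\omega$ is the equation
of state parameter of the whole universe.

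The paper is arranged as follows. In section two we show that the solutions
exist globally and study the crossing. In section three we determine the late
time behavior of $r$ and apply the results to the two potentials of \cite{SA}.

We set $\hbar=c=8\pi G=1$. The letter $C$ denotes positive constants whose
value may change.

\section{$\omega=-1$ crossing for a general phantom potential}

Consider a spatially flat FLRW universe containing pressureless dark matter
and a phantom field. With $K=\dot\phi^2/2$, the field has $\rho_d=V-K$ and
$P_d=-V-K$, and
\begin{equation}\label{basic}
\begin{gathered}
3H^2=\rho=\rho_m+\rho_d,\qquad \omega=P_d/\rho,\\
\dot\rho_m+3H\rho_m=Q,\qquad \dot\rho_d+3H(\rho_d+P_d)=-Q .
\end{gathered}
\end{equation}
The potential is positive and $C^1$ on a half line $[\phi_{\min},\infty)$. A
subscript $0$ marks initial values. We take $H_0>0$, $\rho_{m0}>0$ and
$\dot\phi_0>0$. The case $\dot\phi_0<0$ follows by reflecting the field. No
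sign is imposed on $\rho_d$. Define
\begin{equation}
\kappa=3+\lambda_d-\lambda_m,\qquad x_*=\frac{\lambda_d}{\kappa},\qquad
r_*=\frac{x_*}{1-x_*}=\frac{\lambda_d}{3-\lambda_m},\qquad p_*=\sqrt{3x_*}.
\end{equation}
By (\ref{coup}), $0<x_*<1$.

Let a prime denote the derivative with respect to $N=\ln(a/a_0)$, and write
$V_\phi=dV/d\phi$. Eliminating $K=\rho_m+V-\rho$ from (\ref{basic}) gives
\begin{equation}\label{lin}
\begin{pmatrix}\rho\\ \rho_m\end{pmatrix}'
=M\begin{pmatrix}\rho\\ \rho_m\end{pmatrix}+\begin{pmatrix}6V\\0\end{pmatrix},
\qquad M=\begin{pmatrix}-6&3\\ \lambda_d&-\kappa\end{pmatrix},
\qquad \phi'=p:=\sqrt{\frac{6K}{\rho}} .
\end{equation}
The eigenvalues of $M$ are $-s$ and $-s_+$, where $s<s_+$ are the roots of
$(6-s)(\kappa-s)=3\lambda_d$. Thus
\begin{equation}
s=\tfrac12\Big[\kappa+6-\sqrt{(\kappa-6)^2+12\lambda_d}\Big],\qquad
0<s<\min(6,\kappa),\qquad s_+>6 .
\end{equation}
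The off-diagonal entries of $M$ are positive. Hence, for $\tau\ge0$, the
entries of $G(\tau)=e^{M\tau}$ lie between $0$ and $Ce^{-s\tau}$. From
$G_{11}(0)=1$ and $G_{11}'(0)=-6$ we get
$G_{11}=\alpha e^{-s\tau}+(1-\alpha)e^{-s_+\tau}$ with
$\alpha=(s_+-6)/(s_+-s)\in(0,1)$, so
\begin{equation}\label{G}
\alpha e^{-s\tau}\le G_{11}(\tau)\le e^{-s\tau}.
\end{equation}

We first show that the singular surface $\dot\phi=0$ is never reached. Let
$[0,N_\infty)$ be the maximal interval on which $\rho>0$ and $K>0$. There
$\rho_m'>-\kappa\rho_m$, so $\rho_m>0$, and
\begin{equation}\label{K}
\rho'\ge-6\rho+6V,\qquad
K'=V_\phi\,p-(6+\lambda_d)K+\lambda_m\rho_m+\lambda_dV .
\end{equation}
Suppose that $\phi$ stays bounded. Then $V$, $1/V$ and $V_\phi$ are bounded.
The densities are bounded because $M$ is stable, and $\rho$ is bounded away
from zero by (\ref{K}). Also $K'\ge-C\sqrt K-(6+\lambda_d)K+\lambda_d\inf V$,
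so $K$ is bounded away from zero. The solution therefore remains in a compact
part of the domain of (\ref{lin}). Then $N_\infty=\infty$ and $\inf p>0$, which
contradicts the boundedness of $\phi$. So in every solution $\phi$ increases
to $+\infty$. Late time limits below are taken as $\phi\to\infty$. For
nondecreasing $V$, (\ref{K}) also gives $\rho\ge\min(\rho_0,V_0)$.

The crossing is described by the two quantities
\begin{equation}
D=-\rho'=3(1+\omega)\rho,\qquad E=-\rho_m'=\kappa\rho\,(\Omega_m-x_*),
\end{equation}
where $\Omega_m=\rho_m/\rho$. Differentiating (\ref{lin}), we find
\begin{equation}\label{DE}
D'=-6D+3E-6V',\qquad E'=\lambda_dD-\kappa E ,
\end{equation}
and therefore
\begin{equation}\label{duh}
\begin{pmatrix}D\\E\end{pmatrix}(N)=G(N)\begin{pmatrix}D_0\\E_0\end{pmatrix}
-6\int_0^NG(N-n)\begin{pmatrix}V'(n)\\0\end{pmatrix}dn .
\end{equation}
We also use $x=\Omega_m$, $y=V/\rho$, $\sigma=V_\phi/V$ and
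$\epsilon=\rho'/\rho=-3(1+\omega)$. They satisfy
\begin{equation}\label{alg}
\epsilon=p^2-3x=3x+6y-6,\qquad
y=1-x+\frac{p^2}{6}=1+\frac{\epsilon}{3}-\frac{p^2}{6},
\end{equation}
\begin{equation}\label{xy}
x'=\lambda_d-(\kappa+\epsilon)x=6x\,[f(x)-y],\qquad y'=y\,(\sigma p-\epsilon),
\end{equation}
where $f(x)=(\lambda_d/x-\kappa+6-3x)/6$ is strictly decreasing.

For a constant slope $\sigma=\nu\ge0$, eq.(\ref{xy}) has the stationary point
\begin{equation}\label{fp}
x_\nu=\frac{\lambda_d}{\kappa+\nu p_\nu},\qquad
y_\nu=f(x_\nu)=g_\nu(p_\nu),\qquad g_\nu(p):=1+\frac{\nu p}{3}-\frac{p^2}{6},
\end{equation}
where $p_\nu>\nu$ is the unique positive root of
\begin{equation}\label{cubic}
p\,(p-\nu)(\kappa+\nu p)=3\lambda_d .
\end{equation}
The function $g_\nu$ decreases for $p\ge\nu$. We have $x_\nu\le x_*$, with
equality for $\nu=0$, and so $y_\nu\ge f(x_*)=1-x_*/2$.

The initial states of interest form the set
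\begin{equation}
\mathcal S=\{\omega>-1,\ \Omega_m>x_*\}=\{D>0,\ E>0\},
\end{equation}
which contains every state sufficiently close to matter domination. Take data
in $\mathcal S$, and let $N_c$ be the first time, if any, at which
$\omega=-1$. A subscript $c$ marks values at that time. On $[0,N_c]$ we have
$E'\ge-\kappa E$, so $E>0$ and $x_c>x_*$. At $N_c$, eq.(\ref{alg}) gives
$p=\sqrt{3x_c}$ and $y=1-x_c/2$. In particular $x_c<2$. As $D$ reaches zero
from above,
\begin{equation}\label{local}
0\ge D'(N_c)=3\rho_c\Big[\kappa(x_c-x_*)-\sigma_c\sqrt{3x_c}\,(2-x_c)\Big].
\end{equation}
For their two potentials, this inequality is the local condition of
\cite{SA}. The function
\begin{equation}\label{F}
F(x)=\frac{\kappa\,(x-x_*)}{\sqrt{3x}\,(2-x)}
\end{equation}
increases from $0$ to $\infty$ on $[x_*,2)$. Let $X$ be its inverse. Then
$\sigma_c>0$ and $x_*<x_c\le X(\sigma_c)$. Thus the first crossing can only
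occur while the field climbs.

To bound $x$ from below at all times, assume $\sigma\le\nu$ with $\nu\ge0$, and
put $\xi=x-x_\nu$, $\eta=y_\nu-y$. Both are positive initially, since $x>x_*$
and $y<1-x/2$ in $\mathcal S$. On a compact interval where both are
nonnegative, (\ref{alg}) and (\ref{xy}) give
\begin{equation}
\begin{aligned}
\xi'&=6x\,[f(x)-f(x_\nu)+\eta]\ge-C\xi,\\
\eta'&\ge y(\epsilon-\nu p)=3y\,[-\eta+g_\nu(p_\nu)-g_\nu(p)] .
\end{aligned}
\end{equation}
If $p\ge p_\nu$, then $g_\nu(p_\nu)-g_\nu(p)\ge0$. If $p<p_\nu$, then
$g_\nu(p_\nu)-g_\nu(p)\ge-(p_\nu^2-p^2)/6=\xi-\eta\ge-\eta$. In both cases
$\eta'\ge-6y\eta$. Hence neither $\xi$ nor $\eta$ can reach zero.

For the upper bound after $N_c$, assume that $V$ is nondecreasing beyond
$\phi_c$, and now put $\xi=x_c-x$, $\eta=y-y_c$. Then $\epsilon=6\eta-3\xi$ and
\begin{equation}
\xi'=-(\kappa+3x)\xi+6x\eta+\kappa(x_c-x_*),\qquad
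\eta'=3y\xi-6y\eta+y\sigma p .
\end{equation}
Read as a linear system for $(\xi,\eta)$, this has nonnegative off-diagonal
coefficients, nonnegative sources and zero initial values. So $\xi,\eta\ge0$,
and the positive source in the first equation gives $\xi>0$ for $N>N_c$. We
have proved the following.

\result{A}{Let the initial data lie in $\mathcal S$ and let $V_\phi/V\le\nu$,
with $\nu\ge0$. Then $\Omega_m>x_\nu$ at all times, and at the first time when
$\omega=-1$,
\[ x_*<\Omega_{m,c}\le X(\nu). \]
If $V$ is nondecreasing from then on, $x_\nu<\Omega_m<\Omega_{m,c}$ at all
later times.}

These bounds are optimal. For $V\propto e^{\nu\phi}$ and any
$x\in(x_*,X(\nu))$, the state with $y=1-x/2$ has $D=0$, $D'<0$ and $E>0$. The
solution through it was in $\mathcal S$ shortly before, so every such $x$ is
the value at a first crossing. For the same potential, (F) below shows that
$\Omega_m\to x_\nu$.

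The upper bound satisfies $X(\nu)<1$, and so bounds $r=x/(1-x)$, exactly when
$\nu<(3-\lambda_m)/\sqrt3$. From $\sqrt{3x}(2-x)\le4\sqrt2/3$ and
$p_\nu\le\nu+p_*$ we get
\begin{equation}\label{width}
X(\nu)-x_*\le\frac{4\sqrt2}{3\kappa}\,\nu,\qquad
x_*-x_\nu\le\frac{x_*(\nu+p_*)}{\kappa}\,\nu .
\end{equation}
For a flat potential, the ratio is thus $r_*+O(\nu)$ at the crossing and ever
after, uniformly over $\mathcal S$.

We next ask whether the crossing must occur. Let $V$ be nondecreasing and
define
\begin{equation}
\mu=\frac{s}{p_*},\qquad I(N)=\int_0^Ne^{sn}V'(n)\,dn .
\end{equation}
For any initial data, (\ref{G}) and (\ref{duh}) give
$e^{sN}D\le C-6\alpha I(N)$. If the nondecreasing function $I$ is unbounded,
then $D<0$ from some time on. If $I$ is bounded, then $|D|+|E|\le Ce^{-sN}$.
Since $\rho$ is bounded below and
\begin{equation}\label{pp}
p^2-p_*^2=\frac{3E/\kappa-D}{\rho},
\end{equation}
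we then have $|p-p_*|\le Ce^{-sN}$, and so
\begin{equation}\label{drift}
|\phi-\phi_0-p_*N|\le C .
\end{equation}
It follows that $\int^\infty e^{\mu\phi}\,dV\le C\sup I<\infty$. Divergence of
this integral therefore forces a final phantom phase.

Conversely, suppose that the integral converges. The values of $\phi_0$, $D_0$
and $E_0$ determine $\rho_0$ and $\rho_{m0}$ through (\ref{lin}). For
$D_0=E_0=0$ they give $\rho_0=V_0/(1-x_*/2)$, $\rho_{m0}=x_*\rho_0$ and
$K_0=\rho_{m0}/2$. As $V_0\ge V(\phi_{\min})$, there is a $\delta>0$,
independent of $\phi_0$, such that all data with $D_0,E_0\in(\delta,2\delta)$
have $\rho_0,\rho_{m0},K_0>0$. Up to the first zero of $D$ we have
$0\le D,E\le Ce^{-sN}$ by (\ref{duh}), and $\rho>V\ge V(\phi_{\min})$. So
(\ref{drift}) holds on that interval with $C$ independent of $\phi_0$, and
\[
I(N)\le C\int_{\phi_0}^\infty e^{\mu(\phi-\phi_0)}\,dV ,
\]
which tends to zero as $\phi_0\to\infty$. On the other hand, (\ref{G}),
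(\ref{duh}) and $E_0>0$ imply
\begin{equation}\label{lower}
e^{sN}D\ge\alpha D_0-6I(N).
\end{equation}
For large $\phi_0$ the right hand side stays positive, so $D$ has no zero.

\result{B}{Let $V$ be nondecreasing. If $\int^\infty e^{\mu\phi}\,dV=\infty$,
every solution has $\omega<-1$ from some time on. If the integral is finite,
there is a nonempty open set of data in $\mathcal S$ for which $\omega>-1$
forever.}

Every unbounded nondecreasing potential is in the first case. The plateau
$V\propto1-e^{-b\phi}$, with $b>0$, is in the first case exactly when
$b\le\mu$.

To count the crossings, take data in $\mathcal S$. Assume that $W=\sqrt V$ is
convex and that $V_\phi>0$ somewhere. Then $V$ is eventually increasing and
unbounded, so $N_c$ exists by (B). Since $\sigma_c>0$, convexity gives
$W_\phi>0$ for $\phi\ge\phi_c$. The upper bound derived for (A) then gives
$x\le x_c<2$ for $N\ge N_c$. By (\ref{alg}),
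\[
Vp^2=3\rho_m\Big(1-\frac x2\Big)-D\Big(1-\frac{D}{6\rho}\Big).
\]
Inserting this into $V'=2W_\phi\sqrt{Vp^2}$, we can write the first equation
of (\ref{DE}) as
\begin{equation}\label{J}
D'=A(N)D+3\sqrt{\rho_m(1-x/2)}\;\big[J-4\sqrt3\,W_\phi\big],\qquad
J=\frac{\kappa\sqrt{\rho_m}\,(1-x_*/x)}{\sqrt{1-x/2}},
\end{equation}
with $A$ continuous. The bracket is nonpositive at $N_c$ by (\ref{local}). For
$x>x_*$, $J$ increases with both $\rho_m$ and $x$, while
\[
\rho_m'=-E,\qquad x'=(xD-E)/\rho .
\]
So $J$ decreases strictly near $N_c$, and on any interval where $E>0$ and
$D\le0$. As $W_\phi$ does not decrease, the bracket is negative just after
$N_c$, and hence so is $D$.

Suppose that $D$ has a next zero $N_1$. Then $D'(N_1)\ge0$, which by
(\ref{DE}) requires $E(N_1)\ge2V'(N_1)>0$. On $[N_c,N_1]$ the function
$e^{\kappa N}E$ does not increase, so $E>0$ on the whole interval. The bracket
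in (\ref{J}) is then negative at $N_1$, giving $D'(N_1)<0$. This is a
contradiction.

\result{C}{If $\sqrt V$ is convex and $V_\phi>0$ somewhere, every solution
starting in $\mathcal S$ crosses exactly once: $\omega>-1$ for $N<N_c$ and
$\omega<-1$ for $N>N_c$.}

It remains to locate $N_c$. Take data in $\mathcal S$ with $\rho_{d0}>0$, and
assume $V_\phi\ge\sigma_1V_0$ for $\phi\ge\phi_0$, where $\sigma_1>0$ is a
constant. Define
\begin{equation}
u=\frac{1}{p_*^2V_0}\Big(D+\frac{3E}{\kappa-s}\Big).
\end{equation}
By (\ref{DE}) and the equation for $s$, we have $u'=-su-6V'/(p_*^2V_0)$.
Before the crossing, $u>0$ and $\rho>V\ge V_0$, so (\ref{pp}) gives
$p^2\ge p_*^2(1-u)$. With $\beta=6\sigma_1/p_*$ we obtain
\begin{equation}\label{u}
u'\le-su-\beta\max(1-u,0).
\end{equation}
Initially $D<3\rho_m$, $E=(3-\lambda_m)(r-r_*)\rho_d$ and $V>\rho_d$. Hence
\begin{equation}
u(0)<\ell:=\frac{1}{x_*}\Big[r_0+\frac{3-\lambda_m}{\kappa-s}\,(r_0-r_*)\Big],
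\end{equation}
and $\ell>1$. Integrating (\ref{u}) from $u=\ell$ down to $u=0$ gives the
following bound.

\result{D}{Let the data lie in $\mathcal S$, with density ratio $r_0>0$, and
let $V_\phi\ge\sigma_1V_0>0$ for $\phi\ge\phi_0$. Then
\[ N_c\le\frac{\ln\ell}{s}+\frac{\ln(s/\beta)}{s-\beta}, \]
where the last term means $1/s$ if $\beta=s$. For a convex potential with
$\sigma(\phi_0)>0$, one may take $\sigma_1=\sigma(\phi_0)$.}

The logarithmic dependence on the slope is optimal. If $0\le\sigma\le\nu$, then
before the crossing $p^2<3x<6$ and $V<\rho\le\rho_0$. So
$V'\le\sqrt6\,\nu\rho_0$, and (\ref{lower}) yields
\begin{equation}\label{Nlow}
N_c\ge\frac1s\ln\frac{\alpha s(1+\omega_0)}{2\sqrt6\,\nu}.
\end{equation}

\section{Late time density ratio and the coincidence problem}

In this section $V$ is nondecreasing. The initial data need not lie in
$\mathcal S$.

Eq.(\ref{duh}) gives the one-sided bounds $D,E\le Ce^{-sN}$. In particular $x$
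is bounded. Moreover $e^{-sN}/\rho\to0$. This is clear if $N_\infty=\infty$.
If $N_\infty<\infty$, it follows from the Cauchy--Schwarz inequality:
\[
\ln\frac{\rho}{\rho_0}=\int_0^N(p^2-3x)\,dn\ge\frac{(\phi-\phi_0)^2}{N}-CN\to\infty .
\]
Using (\ref{alg}), every solution therefore satisfies
\begin{equation}\label{apriori}
\limsup x\le x_*,\qquad\liminf\epsilon\ge0,\qquad\liminf y\ge1-x_*/2 .
\end{equation}
So $\rho_d$ is eventually positive and $\limsup r\le r_*$. The coincidence can
only be lost by $r$ approaching zero.

Suppose first that $V(\phi+1)\le\Lambda V(\phi)$ for a constant $\Lambda$.
Introduce the smoothed potential
\begin{equation}\label{smooth}
U(\phi)=\exp\int_0^1\ln V(\phi+h)\,dh,\qquad
\tilde\sigma:=\frac{U_\phi}{U}=\ln\frac{V(\phi+1)}{V(\phi)} .
\end{equation}
Then $V\le U\le\Lambda V$ and $0\le\tilde\sigma\le\ln\Lambda$. The variable
$\tilde y=U/\rho$ obeys
\begin{equation}\label{yt}
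\tilde y'=\tilde y\,(\tilde\sigma p-\epsilon)=\tilde y\,(\tilde\sigma p-p^2+3x).
\end{equation}
Since $p^2\ge6(\tilde y/\Lambda-1)$ and $x$ is bounded, $\tilde y'<0$ whenever
$\tilde y$ is large. Hence $y$, $p$ and $\epsilon$ are bounded, and
$N_\infty=\infty$. Eq.(\ref{xy}) now gives $x'\ge\lambda_d-Cx$, so
$\liminf x>0$.

Conversely, suppose that $\liminf x>0$ on one solution. By (\ref{alg}) and
(\ref{apriori}), for large $\phi$ we have $x\le1$, and $x$, $y$, $p$ are
bounded away from zero. We regard all quantities as functions of $\phi$. Then
$d\ln\rho_m/d\phi=(\lambda_d/x-\kappa)/p$ is bounded. Since $\rho=\rho_m/x$,
the ratio $\rho(\phi+h)/\rho(\phi)$ is bounded uniformly for $0\le h\le2$.
Integrating $d\ln\rho/d\phi=p-3x/p$ over $[\phi+1,\phi+2]$ shows that this
interval contains a point $\psi$ with $p(\psi)\le C$. There $y(\psi)\le C$ by
(\ref{alg}), and so
\[
V(\phi+1)\le V(\psi)\le C\rho(\psi)\le C\rho(\phi)\le CV(\phi).
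\]

\result{E}{Let $V$ be nondecreasing. If $V(\phi+1)/V(\phi)$ is bounded, every
solution has $0<\liminf r\le\limsup r\le r_*$. If it is unbounded, every
solution has $\liminf r=0$.}

To find the limit of $r$ we need two algebraic facts. Let $x>0$, $p\ge0$, $y$
and $\epsilon$ be related by (\ref{alg}), and let $\nu\ge0$. Then
\begin{align}
\epsilon\le\nu p\ \text{ and }\ y\ge f(x)\quad&\Longrightarrow\quad y\le y_\nu,\label{ia}\\
\epsilon\ge\nu p\ \text{ and }\ y\le f(x)\quad&\Longrightarrow\quad y\ge y_\nu.\label{ib}
\end{align}
Note that $y\ge f(x)$ is equivalent to $\kappa+\epsilon\ge\lambda_d/x$. In
(\ref{ia}), if $p\ge p_\nu$ then $y\le g_\nu(p)\le y_\nu$. If $p<p_\nu$, then
$\lambda_d/x\le\kappa+\nu p_\nu$, so $x\ge x_\nu$ and $y=1-x+p^2/6<y_\nu$. In
(\ref{ib}), $p(p-\nu)\ge3x>0$ gives $p>\nu$. If $p\le p_\nu$, then
$y\ge g_\nu(p)\ge y_\nu$. If $p>p_\nu$, then
$\lambda_d/x\ge\kappa+\nu p_\nu$, so $x\le x_\nu$ and $y>y_\nu$.

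We also use the fluctuation lemma \cite{HHG}: for a bounded differentiable
function on $[0,\infty)$, there is a sequence $N_n\to\infty$ along which the
function tends to its upper limit and its derivative tends to zero. The same
holds for the lower limit.

Assume now that there is a positive $C^1$ function $U$ with $U/V\to1$, whose
slope $\tilde\sigma=U_\phi/U$ satisfies
\begin{equation}\label{slopes}
0\le\nu_1\le\liminf\tilde\sigma\le\limsup\tilde\sigma\le\nu_2<\infty .
\end{equation}
Then $V(\phi+1)/V(\phi)$ is bounded. By the proof of (E), $N_\infty=\infty$,
and $x$ and $y$ stay in compact subsets of $(0,\infty)$. The variable
$\tilde y=U/\rho$ obeys (\ref{yt}), and $\tilde y-y\to0$. Denote the upper and
lower limits of $x$ and $y$ by $x_\pm$ and $y_\pm$. The lemma, applied to $x$
in (\ref{xy}), gives
\begin{equation}\label{fl}
f(x_-)\le y_+,\qquad f(x_+)\ge y_- .
\end{equation}
Apply it next to the upper limit of $\tilde y$, and pass to a subsequence along
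which $x$, $p$, $\epsilon$ and $\tilde\sigma$ converge. The limiting state has
$y=y_+$, $x\ge x_-$ and $\epsilon\le\nu_2p$. By (\ref{fl}) it also has
$y\ge f(x)$. So (\ref{ia}) gives $y_+\le y_{\nu_2}$, and then (\ref{fl}) gives
$x_-\ge x_{\nu_2}$.

The lower limit of $\tilde y$ likewise produces a state with $y=y_-$,
$x\le x_+$, $\epsilon\ge\nu_1p$ and $y\le f(x)$. So (\ref{ib}) gives
$y_-\ge y_{\nu_1}$, and (\ref{fl}) gives $x_+\le x_{\nu_1}$. Altogether,
\begin{equation}\label{squeeze}
x_{\nu_2}\le x_-\le x_+\le x_{\nu_1},\qquad
y_{\nu_1}\le y_-\le y_+\le y_{\nu_2}.
\end{equation}

Suppose that $V(\phi+h)/V(\phi)$ has a finite limit for every $h>0$. The limit
is multiplicative and nondecreasing in $h$, so it equals $e^{\nu h}$ for some
$\nu\ge0$. Take for $U$ the function (\ref{smooth}) multiplied by
$e^{-\nu/2}$. Then $\tilde\sigma\to\nu$, and $U/V\to1$ by dominated
convergence. Hence (\ref{squeeze}) gives $(x,y)\to(x_\nu,y_\nu)$.

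For the converse, suppose that $x\to x_\infty>0$ on one solution. By (E) and
its proof, $N_\infty=\infty$. We have
$(\ln\rho_m)'\to\epsilon_\infty:=\lambda_d/x_\infty-\kappa\ge0$. Therefore
$\rho(N+\tau)/\rho(N)\to e^{\epsilon_\infty\tau}$, uniformly for bounded
$\tau$. Fix $\delta>0$. Integrating $(\ln x)'=6[f(x)-y]$ shows that the mean of
$y$ over $[N,N+\delta]$, and also over $[N-\delta,N]$, tends to $f(x_\infty)$.
Since $V$ does not decrease, for $0\le\tau\le\delta$ we have
\[
y(N-\tau)\,\frac{\rho(N-\tau)}{\rho(N)}\le y(N)\le
y(N+\tau)\,\frac{\rho(N+\tau)}{\rho(N)} .
\]
Averaging over $\tau$ gives
$e^{-\epsilon_\infty\delta}f(x_\infty)\le y_-\le y_+\le e^{\epsilon_\infty\delta}f(x_\infty)$.
As $\delta$ is arbitrary, $y\to f(x_\infty)$, and this limit is positive by
(\ref{apriori}). Then $\epsilon\to\epsilon_\infty$ and
$p\to(\epsilon_\infty+3x_\infty)^{1/2}>0$. So $d\ln\rho/d\phi=\epsilon/p$ has
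a finite limit $\nu$, and $V=y\rho$ satisfies $V(\phi+h)/V(\phi)\to e^{\nu h}$.

\result{F}{Let $V$ be nondecreasing. The ratio $r$ has a positive limit on one
solution if and only if $V(\phi+h)/V(\phi)$ has a finite limit for every
$h>0$. In that case the latter limit is $e^{\nu h}$ with $\nu\ge0$, and on
every solution
\[ r\to\frac{\lambda_d}{3-\lambda_m+\nu p_\nu},\qquad
\omega\to-1-\frac{\nu p_\nu}{3}. \]}

The slope itself need not converge. For
$V=\exp(\nu\phi+b\phi^{-1}\sin\phi^2)$, with $0<2b<\nu$ and $\phi$ large, the
slope oscillates forever but $r$ converges. For $V=\exp(\nu\phi+b\sin\phi)$,
with $0<b\le\nu$, the ratio stays away from zero and never converges. For
$V=e^{\phi^2}$ we have $\liminf r=0$.

The condition $\lambda_d>0$ cannot be dropped when $\lambda_m<3$. If
$\lambda_d\le0$, then $\rho_m'\le-(3-\lambda_m)\rho_m$ as long as both
densities are positive, while $\rho\ge\min(\rho_0,V_0)$. Hence
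$\Omega_m\le Ca^{\lambda_m-3}$. This agrees with the scarcity of scaling
attractors found in \cite{CGS} for $\lambda_d=0$.

The behavior described above is compatible with a long matter era. Let
$\lambda_m=0$ and $0\le\sigma\le\nu$, and put $z=-\omega=(K+V)/\rho$, so that
$|1-\Omega_m|\le z$. While $z<1$ we have $p<\sqrt6$, and (\ref{K}) and
(\ref{xy}) give $z'\le(2\sqrt6\,\nu+\lambda_d+3)z$. Data with small $z_0$ lie
in $\mathcal S$. For any $\delta<1$ they keep $z\le\delta$ for at least
$\ln(\delta/z_0)/(2\sqrt6\,\nu+\lambda_d+3)$ e-folds, which can be arbitrarily
many.

We now return to the two examples of \cite{SA}.

\subsection{Quadratic potential}

Let $V=m^2\phi^2/2$ and $\phi_0>0$. Here $\sqrt V$ is linear and
$0<\sigma=2/\phi\le2/\phi_0$. By (C), every solution starting in $\mathcal S$
crosses exactly once. Result (A) applies with $\nu=2/\phi_0$, and (D) with
$\sigma_1=2/\phi_0$. None of these bounds involves the mass. By (B) and (F),
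every solution, whether or not it starts in $\mathcal S$, satisfies
\begin{equation}
r\to r_*=\frac{\lambda_d}{3-\lambda_m},\qquad\omega\to-1\ \text{ from below}.
\end{equation}
The limit is $3/7$ when $7\lambda_d+3\lambda_m=9$.

In \cite{SA}, the value $r_*$ arises in the special case where $\dot\Omega_d$
vanishes at the crossing. By (A) and (C), that case never occurs for a
universe starting in $\mathcal S$. The same number is instead the optimal
lower bound for $r$ at the crossing, and the limit of $r$ for all initial
data.

\subsection{Exponential potential}

Let $V=v_0e^{\nu\phi}$ with $\nu>0$. Again $\sqrt V$ is convex, so the crossing
from $\mathcal S$ occurs exactly once. By (F), the scaling solution (\ref{fp})
attracts every solution with $\dot\phi_0>0$. For fixed $(x_0,y_0)$ in
$\mathcal S$ with $x_0<1$, result (D) and eq.(\ref{Nlow}) give
\begin{equation}
N_c=\frac1s\ln\frac1\nu+O(1)\qquad(\nu\to0).
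\end{equation}
So even a very flat potential delays the crossing only logarithmically.

As an example, take $\lambda_m=0$, $\lambda_d=1$ and $\nu=0.1$. Then
$\kappa=4$, $x_*=1/4$ and $s=3$. Substitution shows that $F(0.29)>0.1$ and
$p_\nu<0.91$. Every solution starting in $\mathcal S$ therefore obeys
\begin{equation}
0.244<\Omega_m<0.29,\qquad 0.32<r<0.41
\end{equation}
at the crossing and at all later times. Counting from the epoch $r_0=1$, we
have $\ell=12$ and $\beta=0.4\sqrt3$. By (D), the crossing follows the equality
of the two densities within $1.47$ e-folds.

The global bounds also sharpen the numerical example of \cite{SA}, which has
$\lambda_m=1$, $\lambda_d=2$ and, in our units, $\nu=1/\sqrt3$. The interval
reported there for the crossing is $0.23<\Omega_d<0.73$. Here $x_*=1/2$,
$F(0.77)>\nu$ and $p_\nu<1.44$. By (A), a universe starting in $\mathcal S$
crosses with $0.23<\Omega_d<0.5$, and has $\Omega_d<0.59$ at all times. With
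those parameters, the value $\Omega_d=0.7$ cannot be reached from a matter era.

\section{Conclusion}

We have studied a phantom field with the linear interaction
$Q=\lambda_mH\rho_m+\lambda_dH\rho_d$ in the range (\ref{coup}). The analysis
rests on the linear system (\ref{lin}), in which the potential acts as a
source.

The local analysis of \cite{SA} showed that a crossing with $r=O(1)$ is
possible for two potentials. We have shown that it is unavoidable, from all of
$\mathcal S$, for every unbounded nondecreasing potential with
$V_\phi/V\le\nu<(3-\lambda_m)/\sqrt3$. The ratio then remains forever between
two optimal bounds fixed by $\lambda_m$, $\lambda_d$ and $\nu$. For convex
$\sqrt V$ the crossing is unique, and (D) ties its time to the epoch of
comparable densities. Among nondecreasing potentials, (B), (E) and (F)
identify exactly those which force the crossing, those which preserve the
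coincidence, and those which lead to scaling.

The couplings and the scale of the potential remain inputs of the model, and
we have made no comparison with data. The range $\lambda_m\ge3$, additional
fluids and cosmological perturbations are not covered by our proofs.

\end{document}
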